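\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[left=3.20cm,right=3.20cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\title{\textbf{\Large A short construction of invariant foliations for
endomorphisms of $\mathbb{P}^2$ with a product structure}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemme}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\PP}{\mathbb{P}^2}
\newcommand{\Supp}{\mathrm{Supp}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\pf}{\noindent\textbf{\underline{Proof :}} }

\begin{document}
\hypersetup{pdfborder=0 0 0}
\maketitle

\begin{abstract}
{\footnotesize Consider an endomorphism $f$ of $\PP$, with Green current $T$,
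equilibrium measure $\mu$ and exceptional set $\cE$. A theorem of Tapiero
derives, from a local product structure of $\mu$, a foliation near
$\Supp(T)\setminus\cE$ which is invariant by an iterate of $f$. We give a short
proof, based on the holomorphic $1$-forms $\alpha$ such that
$T\wedge i\alpha\wedge\overline{\alpha}\ll\mu$. It works under weaker
assumptions, involves no periodic point, and shows that $f$ itself preserves
the foliation.}
\end{abstract}

\section{Introduction}

This note deals with the way pluripotential theory detects invariant foliations
on $\PP$. The endomorphisms which preserve a pencil of curves or a global
foliation are known from the works of Dabija-Jonsson \cite{DJ} and
Favre-Pereira \cite{FP}. When a pencil of lines is preserved, the equilibrium
measure has a product structure, by results of Jonsson \cite{Jon} and
Dupont-Taflin \cite{DT}. Tapiero \cite{Tap} obtained a theorem in the opposite
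direction, and our aim is to simplify its proof.

Let us fix the notation, for which we follow \cite{DS,Tap}. Throughout, $f$ is a
holomorphic endomorphism of $\PP$ of degree $d\geq2$ and $\omega_{\PP}$ is the
Fubini-Study form of mass one. We write $T=\lim_n d^{-n}(f^n)^*\omega_{\PP}$ for
the Green current, $\mu=T\wedge T$ for the equilibrium measure and $\cE$ for the
exceptional set (see Section \ref{sec:classical}). The trace measure of $T$
splits as
$$\sigma_T:=T\wedge\omega_{\PP}=\mu^a+\mu^s,\qquad \mu^a\ll\mu,\quad
\mu^s\perp\mu .$$

The model case is a map preserving a pencil of lines $\pi$ and acting on its
base as a Latt\`es map $\theta$, with equilibrium measure $\mu_\theta$. Then
$\mu=T\wedge\pi^*\mu_\theta$ by \cite{DT}, and the description of $\mu_\theta$
by Berteloot-Loeb \cite{BL} turns this formula into $\mu=T\wedge dd^c|W|^2$ away
from finitely many lines, for suitable local submersions $W$. Formulas of this
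type are studied by Dupont-Tapiero \cite{DupTap}, in connection with Dujardin's
theorem on minimal Lyapunov exponents \cite{Duj}. The following result goes back
from such a formula to a foliation.

\begin{thm}[Tapiero {\cite[Theorem 1.1]{Tap}}]\label{thm:Tap}
Suppose that $\Supp(\mu)$ and $\cE$ are disjoint, and that:
\begin{enumerate}
\item $\mu=T\wedge dd^c|W_a|^2$ near some repelling point $a\in\Supp(\mu)$ of
period $N$, where $(Z_a,W_a)$ are Poincar\'e-Dulac coordinates for $f^N$ at $a$;
\item for some open set $\Omega$ with $\mu(\Omega)>0$, every open set
$V\subset\Omega$ with $\mu(V)>0$ satisfies $\mu^s(V)>0$.
\end{enumerate}
Then some open neighborhood $\cV$ of $\Supp(T)\setminus\cE$ carries a
holomorphic foliation which is invariant by $f^N$ on $\cV$.
\end{thm}

We prove the following stronger statement.

\begin{thm}\label{thm:Main}
Suppose that:
\begin{enumerate}
\item on some connected open set $U$ with $\mu(U)>0$, there is a holomorphic
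$1$-form $\alpha\not\equiv0$ such that
$T\wedge i\alpha\wedge\overline{\alpha}\ll\mu$;
\item $\mu^s\neq0$.
\end{enumerate}
Then for every $N\geq1$, some open neighborhood $\cV$ of
$\Supp(T)\setminus\cE$ carries a holomorphic foliation which is invariant by
each of $f,f^2,\dots,f^N$ on $\cV$.
\end{thm}

Theorem \ref{thm:Tap} follows at once. Its first assumption allows us to take
$\alpha=dW_a$ on a small ball $U$ centered at $a$, because $dd^c|W_a|^2$ is a
positive constant times $i\,dW_a\wedge d\overline{W}_a$. Its second assumption
gives $\mu^s(\Omega)>0$. The condition $\Supp(\mu)\cap\cE=\emptyset$ is not
needed.

The proof in \cite{Tap} lifts the product formula to $\mathbb{C}^2$ by a
Poincar\'e map, and pushes the horizontal foliation down to $\PP$. This requires
an exhaustion of $\Supp(T)\setminus\cE$ by compact sets, separate constructions
at regular and at critical values, comparisons between all these local
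foliations, and a path lifting argument for the invariance.

We stay on $\PP$ and consider all the local holomorphic $1$-forms satisfying
$T\wedge i\alpha\wedge\overline{\alpha}\ll\mu$, which we call
\textit{admissible}. Unlike the equality $\mu=T\wedge dd^c|W|^2$, this condition
survives sums, multiplication by holomorphic functions, and the action of $f$
in both directions. In Section \ref{sec:admissible} we check this, and we show
that admissible forms define at most one germ of foliation at each point of
$\Supp(T)$. In Section \ref{sec:construction} we show that they define at least
one outside $\cE$: it suffices to take a direct image of a multiple of $\alpha$
by an iterate of $f$. The compatibility of these germs and their invariance both
follow from uniqueness.

Several ideas are adapted from \cite{Tap}, although no statement of that paper
is used. Theorem \ref{thm:patching} combines the pluripotential proof of the
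Patching Theorem \cite[Theorem 5.1]{Tap} with a propagation argument playing the
role of \cite[Lemma 6.3]{Tap}, a lemma suggested by Dinh. Equidistribution
enters as in \cite[Proposition 4.2]{Tap}. The weighted sum over preimages in
Proposition \ref{prop:existence} is the analogue for $1$-forms of the vector
field of \cite[\S6.3.3]{Tap}, and is an instance of the classical trace of
holomorphic forms \cite{Gri}. Finally, the general scheme resembles the
propagation of holomorphic invariant line fields for rational maps, see McMullen
\cite[Chapter 3]{McM}.

\section{Foliations and classical results}

\subsection{Foliations and their pull-backs}

We adopt the definitions of \cite[\S2]{Tap}. A (possibly singular) holomorphic
foliation $\cF$ on an open set $\cV\subset\PP$ is given by an open cover $(U_j)$
of $\cV$ and holomorphic $1$-forms $\alpha_j$ on $U_j$, not identically zero on
any component of $U_j$, such that $\alpha_j\wedge\alpha_k\equiv0$ on
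$U_j\cap U_k$. Two such families give the same foliation when their union still
satisfies this condition. This is a local property. The forms
$(f^n)^*\alpha_j$ define the foliation $(f^n)^*\cF$ on $f^{-n}(\cV)$, and $\cF$
is \textit{invariant by $f^n$ on $\cV$} if $\cV\cap f^{-n}(\cV)$ is not empty
and $(f^n)^*\cF=\cF$ on this set.

\subsection{The Green current and the exceptional set}\label{sec:classical}

The map $f^n$ is a finite ramified covering, whose critical values form an
algebraic curve $C_n$. We need only two further facts, which hold for every $f$
and can be found in \cite[Chapter 1 and Appendix]{DS}.

\begin{enumerate}
\item[(A)] The current $T$ is positive and closed, has continuous local
potentials, and satisfies $f^*T=d\,T$. By the Chern-Levine-Nirenberg inequality,
$\sigma_T$ gives no mass to nowhere dense analytic subsets of open sets of $\PP$.
\item[(B)] The set $\cE$ of points $p$ for which $d^{-2n}(f^n)^*\delta_p$ does
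not converge weakly to $\mu$ is a proper algebraic subset of $\PP$, and
$f^{-1}(\cE)=\cE$.
\end{enumerate}

If $V$ is open, $\mu(V)>0$ and $p\notin\cE$, then (B) shows that
$(f^n)^*\delta_p$ charges $V$ for large $n$. Hence
\begin{equation}\label{eq:cover}
\PP\setminus\cE\ \subset\ \bigcup_{n\geq1}f^n(V)\qquad
\text{for every open set $V$ with }\mu(V)>0 .
\end{equation}
We set $J:=\Supp(T)\setminus\cE$. This set is not empty since
$\sigma_T(\cE)=0$, and $f(J)\subset J$ since $f^*T=d\,T$ and
$f^{-1}(\cE)=\cE$.

\section{Admissible forms and patching}\label{sec:admissible}

\begin{defn}
A holomorphic $1$-form $\alpha$ on an open set $V\subset\PP$ is admissible if
the positive measure $m_\alpha:=T\wedge i\alpha\wedge\overline{\alpha}$
satisfies $m_\alpha\ll\mu$ on $V$.
\end{defn}

Absolute continuity can be checked on a countable cover, so admissibility is a
local property.

\begin{lemme}\label{lemma:rules}\
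\begin{enumerate}
\item A holomorphic $1$-form on $V$ which is admissible outside a nowhere dense
analytic subset is admissible on $V$.
\item If $\alpha,\beta$ are admissible on $V$ and $h\in\mathcal{O}(V)$, then
$h\alpha$ and $\alpha+\beta$ are admissible.
\item The pull-back of an admissible form by $f^n$, or by a local inverse branch
of $f^n$, is admissible.
\end{enumerate}
\end{lemme}

\pf \textit{1.} Locally $m_\alpha$ is bounded by a multiple of $\sigma_T$, so it
does not charge the analytic subset, by (A).

\noindent\textit{2.} We have $m_{h\alpha}=|h|^2m_\alpha$ and
$m_{\alpha+\beta}\leq m_{\alpha+\beta}+m_{\alpha-\beta}=2m_\alpha+2m_\beta$.

\noindent\textit{3.} Let $\varphi$ be a biholomorphism between two open sets of
$\PP$ such that $\varphi^*T=c\,T$ with $c>0$. Then $\varphi^*\mu=c^2\mu$ and
$m_{\varphi^*\alpha}=c^{-1}\varphi^*m_\alpha$, so $\varphi^*$ preserves
admissibility. This applies to inverse branches of $f^n$, with $c=d^{-n}$, and
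to $f^n$ near a non critical point, with $c=d^n$. The first item takes care of
the critical set of $f^n$.\qed

\begin{thm}\label{thm:patching}
Assume that $\mu^s\neq0$. If $\alpha$ and $\beta$ are admissible on a connected
open set $V$ which meets $\Supp(T)$, then $\alpha\wedge\beta\equiv0$ on $V$.
\end{thm}

\pf Let $O\subset\PP$ be the open set of points $p$ near which there exist two
admissible forms $\gamma_1,\gamma_2$ that are linearly independent at $p$. Near
such a point we have
$\omega_{\PP}\leq C(i\gamma_1\wedge\overline{\gamma}_1+
i\gamma_2\wedge\overline{\gamma}_2)$ for some constant $C$, and thus
$\sigma_T\leq C(m_{\gamma_1}+m_{\gamma_2})$. Therefore
\begin{equation}\label{eq:ac}
\sigma_T\ll\mu\quad\text{on }O .
\end{equation}

Suppose that $\alpha\wedge\beta\not\equiv0$. The open set
$V':=\{x\in V:(\alpha\wedge\beta)(x)\neq0\}$ is contained in $O$, and
$\sigma_T(V')=\sigma_T(V)>0$ by (A). So $\mu(V')>0$ by \eqref{eq:ac}. Now let
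$p\notin\cE\cup\bigcup_nC_n$. By \eqref{eq:cover}, some $f^n$ has an inverse
branch $\varphi$, defined near $p$, with values in $V'$. The forms
$\varphi^*\alpha$ and $\varphi^*\beta$ are admissible and independent at $p$,
hence $p\in O$. Since $\sigma_T(\cE\cup\bigcup_nC_n)=0$, we get
$\sigma_T(\PP\setminus O)=0$. Then \eqref{eq:ac} gives $\sigma_T\ll\mu$ on
$\PP$, which contradicts $\mu^s\neq0$.\qed

\section{Construction of the foliation}\label{sec:construction}

We now prove Theorem \ref{thm:Main}, and we let $U$ and $\alpha$ be as in its
first assumption. Balls are taken for the Fubini-Study distance, so they are
connected.

\subsection{Step 1: Admissible forms outside \texorpdfstring{$\cE$}{E}}

\begin{prop}\label{prop:existence}
Every $p\in\PP\setminus\cE$ is the center of a ball which carries an admissible
form $\beta\not\equiv0$.
\end{prop}

\pf By \eqref{eq:cover}, $p=f^n(q)$ for some $n\geq1$ and $q\in U$. Choose a
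ball $U_0$ centered at $q$, relatively compact in $U$ and in an affine chart,
whose boundary avoids the finite set $f^{-n}(p)$. Let $B$ be a ball centered at
$p$ and disjoint from $f^n(\partial U_0)$, and let $U_1:=U_0\cap f^{-n}(B)$. The
restriction $g:U_1\to B$ of $f^n$ is then proper.

Pick $x_1\in U_1$ such that $\alpha(x_1)\neq0$ and $y:=g(x_1)\notin C_n$. Write
$g^{-1}(y)=\{x_1,\dots,x_k\}$, and let $h$ be a polynomial on the affine chart
with $h(x_1)=1$ and $h(x_j)=0$ for $j\geq2$. We define
$$\beta:=g_*(h\alpha),$$
the direct image being taken in the sense of currents. This is a current of
bidegree $(1,0)$ on $B$, and
$\overline{\partial}\beta=g_*\overline{\partial}(h\alpha)=0$. A distribution
annihilated by $\overline{\partial}$ is a holomorphic function, so $\beta$ is a
holomorphic $1$-form on $B$.

Above $B\setminus C_n$ the map $g$ is a finite unramified covering. Near every
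point of this set we thus have
\begin{equation}\label{eq:trace}
\beta=\sum_j\varphi_j^*(h\alpha),
\end{equation}
where the $\varphi_j$ are the local inverse branches of $g$. By the last two
items of Lemma \ref{lemma:rules}, $\beta$ is admissible on $B\setminus C_n$. By
the first item, it is admissible on $B$. At the point $y$, the only nonzero term
of \eqref{eq:trace} is the one whose branch sends $y$ to $x_1$, hence
$\beta(y)\neq0$.\qed

\subsection{Step 2: Gluing along \texorpdfstring{$J$}{J}}

For every $p\in J$, Proposition \ref{prop:existence} provides $r_p>0$ and an
admissible form $\alpha_p\not\equiv0$ on $B(p,3r_p)$. We keep only the smaller
balls $B_p:=B(p,r_p)$, as in Vitali's covering lemma. Note that
$\alpha_p\not\equiv0$ on $B_p$ by analytic continuation.

Suppose that $B_p\cap B_q\neq\emptyset$, with for instance $r_q\leq r_p$. Then
$B_q\subset B(p,3r_p)$, so $\alpha_p$ and $\alpha_q$ are both admissible on
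$B_q$. This ball is connected and contains the point $q\in\Supp(T)$. Theorem
\ref{thm:patching} gives $\alpha_p\wedge\alpha_q\equiv0$ on $B_q$, in particular
on $B_p\cap B_q$. The family $(B_p,\alpha_p)_{p\in J}$ therefore defines a
holomorphic foliation $\cF$ on the open neighborhood
$\cV_0:=\bigcup_{p\in J}B_p$ of $J$.

\subsection{Step 3: Invariance}

For $n\geq1$, let $\cV_n$ be the set of points of $\cV_0\cap f^{-n}(\cV_0)$ near
which $(f^n)^*\cF=\cF$. It is open, and we claim that it contains $J$. Indeed,
if $p\in J$ then $q:=f^n(p)\in J$. On a small ball centered at $p$, the
foliations $\cF$ and $(f^n)^*\cF$ are defined by $\alpha_p$ and
$(f^n)^*\alpha_q$. These two forms are admissible by Lemma \ref{lemma:rules}, so
their wedge product vanishes by Theorem \ref{thm:patching}. Thus $p\in\cV_n$.

Finally let $\cV:=\cV_1\cap\dots\cap\cV_N$, an open neighborhood of $J$
contained in $\cV_0$. For $1\leq n\leq N$ we have
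$$\emptyset\neq J\subset\cV\cap f^{-n}(\cV)\subset\cV_n ,$$
so $\cF|_{\cV}$ is invariant by $f^n$ on $\cV$. This proves Theorem
\ref{thm:Main}, and with it Theorem \ref{thm:Tap}.\qed

\end{document}
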